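\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newcommand{\trace}{\operatorname{trace}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\st}{\,\big|\,}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[THE OPTIMAL ENERGY BOUND FOR NO CONJUGATE POINTS]{THE OPTIMAL ENERGY BOUND FOR MAPS INTO MANIFOLDS WITH NO CONJUGATE POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dibble bounded the energy of a map from a closed manifold with nonnegative Ricci curvature into a complete manifold with no conjugate points from below in terms of an asymptotic semi-norm. That bound is replaced here by the optimal one, which is strictly larger unless the semi-norm comes from a quadratic form and may be larger by an arbitrary factor. Conversely, for every smooth and strongly convex norm in dimension at least two, every number above the new bound is the least energy in a homotopy class with that asymptotic norm and a closed target with no conjugate points. The same construction shows that every closed Riemannian manifold of dimension at least two has a null-homotopic, harmonic, and isometric embedding into a closed manifold with no conjugate points.
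\end{abstract}

\maketitle

\section{Introduction}

By the work of Eells--Sampson \cite{EellsSampson} and Hartman \cite{Hartman}, three conditions on a map from a closed manifold $M$ with nonnegative Ricci curvature into a closed manifold $N$ with nonpositive sectional curvature are equivalent: being harmonic, minimizing energy in its homotopy class, and being totally geodesic. Dibble \cite{DibbleFocal} showed that the last two remain equivalent when $N$ has no focal points. For complete $N$ with no conjugate points, he associated to each homotopy class $[F]$ a flat manifold $K = \real^m/\Gamma$, a parallel semi-norm $\|\cdot\|$ on $K$ that records asymptotic lengths in $N$, and a totally geodesic surjection $S : M \to K$. He proved that every $C^1$ map $f \in [F]$ satisfies $E(f) \geq E(S)$, where the energy of $S$ is computed with $\|\cdot\|$, and that equality characterizes totally geodesic maps \cite[Theorem 1.1]{Dibble}.

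This paper finds the best bound that can be extracted from $S$. Give $\real^m$ the inner product that makes $S$ a Riemannian submersion. For $v \in \real^m$, let $X_v$ be the horizontal lift of $v$ to the universal cover of $M$. Define
\[
    E^*(S) = \tfrac{1}{2} \vol(M) \min \big\{ \trace Q \st Q(v,v) \geq \|v\|^2 \textrm{ for all } v \in \real^m \big\}\textrm{,}
\]
where $Q$ ranges over symmetric bilinear forms. The minimum is the square of the $2$-summing norm of the identity map from Euclidean space to $(\real^m,\|\cdot\|)$.

\begin{theorem}\label{lower bound}
    Let $M$ be a closed Riemannian manifold with nonnegative Ricci curvature, and suppose $N$ is complete and has no conjugate points. If $S : M \to K$ is associated to a homotopy class $[F]$ of maps $M \to N$, then every $C^1$ map $f \in [F]$ satisfies
    \[
        E(f) \geq E^*(S) \geq E(S)\textrm{.}
    \]
    The cases of equality are as follows:

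    \vspace{2pt}

    \noindent \textbf{(a)} $E^*(S) = E(S)$ if and only if $\|\cdot\|^2$ is a quadratic form;

    \vspace{2pt}

    \noindent \textbf{(b)} $E(f) = E^*(S)$ if and only if $df$ vanishes on $\ker dS$ and there exist $v_1,\ldots,v_r \in \real^m$, with $\sum_j v_j \otimes v_j = I$, such that $f$ takes the integral curves of each $X_{v_j}$ to geodesics.
\end{theorem}

\noindent For the norm $\max_i |v_i|$, the minimum above is $m$, whereas $2E(S)/\vol(M)$ is the expected maximum of the squares of $m$ independent standard Gaussians. In that case, $E^*(S)/E(S)$ is asymptotic to $m/(2\log m)$.

One might hope that the least energy in $[F]$ equals $E^*(S)$, or at least is bounded above in terms of $S$. The main result is that Theorem \ref{lower bound} is optimal and that no upper bound exists. A norm is \textbf{strongly convex} if, away from the origin, its square is smooth and has positive definite Hessian.

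\begin{theorem}\label{realization}
    Let $M$ be a closed Riemannian manifold with nonnegative Ricci curvature, $K$ a closed flat manifold of dimension $m \geq 2$ with a parallel strongly convex norm, and $S : M \to K$ a totally geodesic map that is surjective on fundamental groups. For each $E_0 > E^*(S)$, there exist a complete Riemannian manifold $N$ with no conjugate points and a homotopy class $[F]$ of maps $M \to N$ such that $K$, its norm, and $S$ are associated to $[F]$ and
    \[
        \min_{f \in [F]} E(f) = E_0\textrm{.}
    \]
    Moreover, $N$ may be taken to be closed.
\end{theorem}

\noindent Strongly convex norms are dense among semi-norms, so, for $m \geq 2$, $E^*(S)$ is the largest lower bound that depends continuously on the semi-norm. The assumption $m \geq 2$ is necessary for closed $N$, since otherwise $[F]$ contains a constant map or a totally geodesic map onto a closed geodesic. The value $E_0 = E^*(S)$ is attained for some norms and is unattainable for others (Remark \ref{endpoint}). The last sentence of the theorem uses Ontaneda's Riemannian hyperbolization \cite{Ontaneda}, and nothing else in the paper depends on it. The dimension of the manifold constructed grows with $E_0$.

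The construction also shows that harmonic maps need not minimize energy, even in a class that contains totally geodesic maps.

\begin{theorem}\label{harmonic}
    Every closed Riemannian manifold of dimension at least two admits a null-homotopic and minimal, hence harmonic, isometric embedding into a closed Riemannian manifold with Anosov geodesic flow and no conjugate points.
\end{theorem}

The proof of Theorem \ref{lower bound} descends from the work of Croke \cite{Croke} and Croke--Fathi \cite{CrokeFathi}, who bounded energy by averaging over the geodesic flow. Hattori \cite[Section 6]{Hattori} proved an $L^2$ version of the Croke--Fathi inequality for arbitrary closed domains. Those bounds, like Dibble's, integrate over all directions at once. The gain here comes from treating each direction separately and comparing the semi-norm with an ellipsoid, in the spirit of John \cite{John} and Burago--Ivanov \cite{BuragoIvanov}.

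The closest precedent for Theorem \ref{realization} is an unpublished example of Kleiner, reported in \cite{DibbleFocal}, of a closed manifold with no conjugate points in which the flat torus theorem fails. Theorem \ref{realization} shows that it may fail with any strongly convex asymptotic norm, Euclidean norms included, and by any amount of energy. The closest precedent for Theorem \ref{harmonic} is Lam's recent construction \cite{Lam} of a minimal projective plane in a simple five-dimensional ball; see also Amar \cite{Amar} and the independent examples credited in those papers. Lam's example and the construction below both use the Veronese map. Theorem \ref{harmonic} allows any manifold and any metric, at the cost of high codimension.

\subsection*{Organization of the paper}

Section 2 collects the tools. Subsection 2.1 recalls $K$ and $S$, subsection 2.2 introduces a class of translation-invariant metrics with no conjugate points, called blocks, and subsection 2.3 extends their quotients to complete or closed manifolds.

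Section 3 contains the proofs. Subsection 3.1 proves Theorem \ref{lower bound}. Subsections 3.2 and 3.3 state and prove the main technical result, which enlarges a block by adding rapidly moving variables. Subsection 3.4 builds a block with a given norm. Subsections 3.5 and 3.6 prove Theorems \ref{realization} and \ref{harmonic}, respectively.

\section{Preliminaries}

\subsection{The flat manifold associated to a homotopy class}

Manifolds are smooth and connected, and hats denote universal covers and lifts. The following construction is that of \cite[Section 3]{Dibble}.

Let $M$, $N$, and $[F]$ be as in Theorem \ref{lower bound}. Every geodesic in $\hat{N}$ is minimal, and $\pi_1(N)$ is torsion-free. By the Cheeger--Gromoll splitting theorem \cite{CheegerGromoll}, $\pi_1(M)$ is virtually Abelian, so $\Gamma = F_*(\pi_1(M))$ is the fundamental group of a closed flat manifold $K = \real^m/\Gamma$. Let $\Lambda \subseteq \Gamma$ be the lattice of translations and $\Phi = \Gamma/\Lambda$ the finite group of linear parts. The \textbf{asymptotic semi-norm} is the $\Phi$-invariant semi-norm on $\real^m$ determined by
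\[
    \|\lambda\| = \lim_{j \to \infty} \frac{d(o,\lambda^j o)}{j}
\]
for $\lambda \in \Lambda$ and any $o \in \hat{N}$. By \cite{EellsSampson}, the homomorphism $\pi_1(M) \to \Gamma$ is induced by a totally geodesic map $S : M \to K$.

The image of $\hat{S}$ is a $\Gamma$-invariant affine subspace, so it is all of $\real^m$. The components of $\hat{S}$ have parallel gradients $X_1,\ldots,X_m$, which are orthonormal after a linear change of coordinates. Then $\Phi$ acts orthogonally, and $X_v = \sum_i v_i X_i$. These fields descend to the finite cover $M'$ of $M$ corresponding to $F_*^{-1}(\Lambda)$. If $n = \dim(M)$ and $c_{n-1} = \vol(S^{n-1})$, the energy of $S$ is
\begin{equation}\label{energy of S}
    E(S) = \frac{n}{2c_{n-1}} \int_{SM} \|dS(w)\|^2 \,d\mathrm{Liou}_{SM}(w)\textrm{.}
\end{equation}

\begin{lemma}[Dibble]\label{drift}
    If $f \in [F]$ and $\gamma$ is a geodesic in $\hat{M}$, then
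    \[
        \lim_{t \to \infty} \frac{d \big( \hat{f}(\gamma(0)),\hat{f}(\gamma(t)) \big)}{t} = \|d\hat{S}(\gamma')\|\textrm{.}
    \]
\end{lemma}

\begin{proof}
    Let $o = \hat{f}(\gamma(0))$. The function $\lambda \mapsto d(o,\lambda o)$ is symmetric and subadditive, hence Lipschitz on $\Lambda$. Approximating directions by rational ones shows that it equals $\|\lambda\|$ up to an error sublinear in $|\lambda|$. Choose $g_t \in \pi_1(M')$ with $g_t\gamma(0)$ at bounded distance from $\gamma(t)$, and let $\lambda_t = F_*(g_t)$. By equivariance, $d(\lambda_t o,\hat{f}(\gamma(t)))$ and $|\lambda_t - t\,d\hat{S}(\gamma')|$ are bounded.
\end{proof}

\subsection{Invariant metrics and the index form}

Let a finite group $\Phi$ act orthogonally on $\real^m$ and $\real^d$, where $m = 0$ is allowed. Write $(x,y)$ for points of $\real^m \times \real^d$ and $P = (p,\eta)$ for covectors. A metric invariant under translations in $x$ is a family of positive definite matrices $G_y$. Its geodesics solve Hamilton's equations for $H(y,P) = \frac{1}{2}\langle G_y^{-1}P,P \rangle$, and $p$ is constant along them.

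Along a geodesic segment, let $H''(\zeta,\theta)$ be the Hessian of $H$ in the variables $(y,\eta)$, evaluated as a quadratic form on $(\zeta,\theta) \in \real^d \times \real^d$. The \textbf{reduced index form} is defined on $\real^d$-valued $W^{1,2}$ functions $\zeta$ that vanish at the endpoints by
\[
    J(\zeta) = \int \max_{\theta \in \real^d} \big[ 2\langle \theta,\zeta' \rangle - H''(\zeta,\theta) \big] \,dt\textrm{.}
\]
When $m = 0$, this is the usual index form.

A \textbf{block} consists of a smooth convex function $\rho$ on $\real^d$, with $\min \rho < 0$ and $D = \{ \rho \leq 0 \}$ compact, and a metric $G_y$ defined for $y$ near $D$, both $\Phi$-invariant, such that the following hold:

\vspace{2pt}

\noindent \textbf{(B1)} The Riemannian Hessian of $\rho$ is positive definite along $\real^m \times \partial D$;

\vspace{2pt}

\noindent \textbf{(B2)} There exists $c > 0$ such that $J(\zeta) \geq c\int |\zeta|^2$ for all $\zeta$ along all unit-speed geodesic segments in $\real^m \times D$.

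\begin{lemma}\label{blocks}
    For any block, $\real^m \times D$ has strictly convex boundary and no conjugate points.
\end{lemma}

\begin{proof}
    The first claim follows from (B1). A Jacobi field $V = (\delta x,\delta y)$, together with the variation $\delta P$ of momentum, solves the linearized Hamilton equations. With $H''$ now the Hessian in $(y,P)$, these equations say that $\Theta = \delta P$ maximizes $2\langle \Theta,V' \rangle - H''(\delta y,\Theta)$ over $\real^{m+d}$ and that the maximum is
    \[
        H_{PP}(\delta P,\delta P) - H_{yy}(\delta y,\delta y) = \tfrac{d}{dt}\langle \delta P,V \rangle\textrm{.}
    \]
    If $V$ vanishes at both endpoints, this integrates to zero. Restricting to $\Theta = (0,\theta)$ gives $J(\delta y) \leq 0$, so $\delta y = 0$. The same identity then gives $\delta P = 0$, and therefore $V = 0$.
\end{proof}

\subsection{Extending metrics with no conjugate points}

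Closed targets will be obtained by attaching the following caps.

\begin{theorem}[Ontaneda]\label{caps}
    Let $(B,h)$ be a closed Riemannian manifold that bounds a compact manifold and whose fundamental group has trivial Whitehead group. For arbitrarily large $s_0$, there exists a compact manifold with negative sectional curvature in which a neighborhood of the boundary is isometric to $[s_0,s_0+1) \times B$ with the metric $ds^2 + e^{2s}h$.
\end{theorem}

\noindent This is the manifold constructed in the proof of Theorem A of \cite{Ontaneda} (Section 11 of the preprint), with its end cut off. Theorem A itself assumes that $B$ is almost flat, which serves only to ensure the condition on the Whitehead group and to continue the collar to a cusp. The construction is applied to other $B$ in \cite{Belegradek} and \cite{Phan}.

The idea of the next lemma, that a very negatively curved collar prevents conjugate points, is due to Gulliver \cite{Gulliver} and Chen--Erchenko--Gogolev \cite{CEG}.

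\begin{lemma}\label{extension}
    Let $\real^m/\Gamma$ be a closed flat manifold, and let $\Gamma$ act on the closed unit ball $B^d$, $d \geq 3$, through an orthogonal representation of $\Phi$. Suppose $Y = (\real^m \times B^d)/\Gamma$ carries a metric with strictly convex boundary and no conjugate points. For small $r > 0$, let $Y_0$ be the set of points at distance at least $r$ from $\partial Y$. Then $Y_0$ embeds isometrically and $\pi_1$-injectively as a domain in a complete manifold $N$ with no conjugate points, and there exists a $\Gamma$-equivariant $1$-Lipschitz retraction $\hat{N} \to \hat{Y}_0$. Moreover, $N$ may be taken to be closed.
\end{lemma}

\begin{proof}
    Write the metric on the collar $[0,r] \times \partial Y$ as $dt^2 + g_t$, where $\partial Y_0 = \{ t = 0 \}$ and $\partial_t g_t > 0$. Let $h$ be the metric on $\partial Y$ induced by the flat and round metrics. Choose a smooth family $h_t$ equal to $g_t$ for $t \leq r/2$ and to $h$ for $t \geq r$. Fix a smooth convex function $q_0$ equal to $1$ on $(-\infty,0]$ and to $e^{s-1}$ for $s \geq 2$. For large $\kappa$, set $q(t) = q_0(\kappa t)$, and attach $[0,\infty) \times \partial Y$ to $Y_0$ with the metric $dt^2 + q^2h_t$. The result is a complete manifold $N$.

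    To obtain a closed $N$, apply Theorem \ref{caps} to $(\partial Y,h)$, which is possible because $\pi_1(\partial Y) = \Gamma$ has trivial Whitehead group \cite{FarrellHsiang}. After its metric is multiplied by $\kappa^{-2}$, the cap may replace the region $\{ t \geq t_1 \}$ for some $t_1$, which may be taken arbitrarily large once $\kappa$ is fixed.

    In the next three paragraphs, constants are independent of $\kappa$ and $t_1$. The level sets of $t$ have shape operator $uI + \mathcal{S}$, where $u = q'/q \geq 0$ and $\mathcal{S} = \frac{1}{2}h_t^{-1}\partial_t h_t$. The operator $\mathcal{S}$ is bounded, and it is positive definite for $t \leq r/2$. Since $u = \kappa$ for $t \geq 2/\kappa$, one has $uI + \mathcal{S} \geq c > 0$ for large $\kappa$. For orthonormal $U_1,U_2$ tangent to a level set, the Riccati and Gauss equations give
    \begin{align*}
        \sec(\partial_t,U_1) &= -q''/q - 2u\langle \mathcal{S}U_1,U_1 \rangle + O(1)\textrm{,}\\
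        \sec(U_1,U_2) &= -u^2 - u\langle \mathcal{S}U_1,U_1 \rangle - u\langle \mathcal{S}U_2,U_2 \rangle + O(1)\textrm{.}
    \end{align*}
    The mixed curvature terms are $O(1)$ by the Codazzi equation, as $u$ is constant on level sets. Thus $\sec \leq C$ throughout the collar, and $\sec \leq -\kappa^2/4$ on its part $\{ t \geq 2/\kappa \}$.

    Along a unit-speed geodesic in the collar, $t'' \geq c(1 - (t')^2)$. After a geodesic leaves $Y_0$, therefore, $t$ increases for as long as it is defined and exceeds $2/\kappa$ by time $\sigma = C\kappa^{-1/2}$. In particular, successive visits to $Y_0$ are more than two units of time apart.

    Let $V$ be a compactly supported normal field along a complete unit-speed geodesic $\gamma$, and let $\mathcal{I}$ be the index form. Suppose $[\alpha,\beta]$ is a maximal interval that $\gamma$ spends in $Y_0$. Prolong this segment by $r$ at each end in the original manifold $Y$, and extend $V$ by parallel fields cut off linearly. Since $Y$ has no conjugate points,
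    \begin{equation}\label{inside}
        \mathcal{I}_{[\alpha,\beta]}(V) \geq -C \big( |V(\alpha)|^2 + |V(\beta)|^2 \big)\textrm{,}
    \end{equation}
    where infinite endpoints contribute nothing. Translate time so that $\beta = 0$, and write $W = \int_0^1 |V'|^2 + \frac{\kappa^2}{4}\int_\sigma^1 |V|^2$. For large $\kappa$,
    \[
        \max_{[0,\sigma]} |V|^2 \leq \frac{2}{\sigma}\int_\sigma^{2\sigma} |V|^2 + 4\sigma\int_0^{2\sigma} |V'|^2 \leq 4\sigma W\textrm{,}
    \]
    and so $\mathcal{I}_{[0,1]}(V) \geq (1 - 4C\sigma^2)W \geq |V(0)|^2/(8\sigma)$. The same holds on $[\alpha - 1,\alpha]$. For large $\kappa$, these terms outweigh \eqref{inside}. The curvature is negative along the rest of $\gamma$, so $\mathcal{I}(V) \geq 0$. It follows that $N$ has no conjugate points.

    Since $q^2h_t$ increases with $t$, collapsing the collar onto $\partial Y_0$ does not increase length. This gives the retraction when $N$ is not closed. Suppose $N$ is closed, and write $N_s = Y_0 \cup \{ t \leq s \}$. Fix a large $t_0$, independent of $t_1$, and smooth convex functions $q_1,q_2$ on $[0,\infty)$ such that $q_1 = 1$ and $q_2 = t$ near zero and $q_1 = q_2 = q$ for $t \geq t_0$. In polar coordinates on $\real^d$, the metric $dt^2 + q_1^2\,dx^2 + q_2^2\,g_{S^{d-1}}$ on $(\real^m \times \real^d)/\Gamma$ has nonpositive curvature. Transplanting it to $N_{t_0}$ produces a nonpositively curved metric $g_*$ on $N$. It agrees with the first metric outside $N_{t_0}$ and is bi-Lipschitz to it, with a constant independent of $t_1$.

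    The domain $N_{t_1}$ is locally convex for $g_*$, so it is $\pi_1$-injective and $\hat{N}_{t_1}$ is $g_*$-convex in $\hat{N}$. Compose the $g_*$-nearest-point projection onto $\hat{N}_{t_1}$ with the collapse of the collar. This equivariant retraction does not increase length within $\hat{N}_{t_1}$. Outside $\hat{N}_{t_1}$, it multiplies length by at most $C'/q(t_1)$, where $C'$ is independent of $t_1$. It is therefore $1$-Lipschitz when $t_1$ is large.
\end{proof}

\section{Proof of the main theorems}

\subsection{The lower bound}

Let $f \in [F]$ be $C^1$, and regard it also as a map on $M'$. Define a symmetric bilinear form on $\real^m$ by
\[
    Q_f(v,v) = \frac{1}{\vol(M')} \int_{M'} |df(X_v)|^2 \,d\vol_{M'}\textrm{.}
\]

\begin{lemma}\label{one direction}
    For each $v \in \real^m$, $Q_f(v,v) \geq \|v\|^2$, with equality if and only if $f$ takes every integral curve of $X_v$ to a geodesic.
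\end{lemma}

\begin{proof}
    Let $\Psi_t$ be the flow of $X_v$, which preserves volume. The function $d(\hat{f},\hat{f} \circ \Psi_t)$ descends to $M'$; denote its root mean square by $L(t)$. Minkowski's inequality shows that $L$ is subadditive. By Lemma \ref{drift} and bounded convergence, $L(t)/t \to \|v\|$. Hence, for all $t > 0$,
    \[
        \|v\|^2 \leq L(t)^2/t^2 \leq Q_f(v,v)\textrm{,}
    \]
    where the second inequality is the Cauchy--Schwarz inequality along the integral curves. It follows that $Q_f(v,v) = \|v\|^2$ exactly when the second inequality is an equality for all $t$. This means that $\hat{f}$ takes each integral curve to a minimizing curve of constant speed. In $\hat{N}$, such curves are the same as geodesics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower bound}]
    Splitting $TM$ into $\ker dS$ and its orthogonal complement gives
    \[
        E(f) = \frac{1}{2}\vol(M)\trace Q_f + \frac{1}{2}\int_M \big| df|_{\ker dS} \big|^2 \,d\vol_M\textrm{.}
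    \]
    By Lemma \ref{one direction}, $E(f) \geq E^*(S)$. Let $Q$ realize the minimum in the definition of $E^*(S)$. By averaging, it may be taken $\Phi$-invariant. Replacing $\|\cdot\|^2$ with $Q$ in \eqref{energy of S} yields $E^*(S)$. Thus $E^*(S) \geq E(S)$, with equality exactly when $Q(v,v) = \|v\|^2$ for all $v$. This proves (a).

    Suppose the conditions in (b) hold. By Lemma \ref{one direction},
    \[
        \trace Q_f = \sum_j \|v_j\|^2 \leq \sum_j Q(v_j,v_j) = \trace Q\textrm{,}
    \]
    so $E(f) = E^*(S)$. Conversely, suppose $E(f) = E^*(S)$. Then $df$ vanishes on $\ker dS$, and $Q_f$ has least trace among forms that dominate $\|\cdot\|^2$. Let $Z$ be the set of unit vectors with $Q_f(v,v) = \|v\|^2$. The convex cone generated by $\{ v \otimes v \st v \in Z \}$ is closed. If it did not contain $I$, separation would give a symmetric form $B$ with $\trace B < 0$ and $B(v,v) \geq 0$ on $Z$. Adding a small multiple of $I$ makes the latter inequality strict. Then $Q_f + \eps B$ would dominate $\|\cdot\|^2$ for small $\eps > 0$, a contradiction. Thus $I = \sum_j v_j \otimes v_j$ for multiples $v_j$ of vectors in $Z$, and (b) follows from Lemma \ref{one direction}.
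\end{proof}

\begin{remark}\label{endpoint}
    For a Euclidean norm, $E^*(S)$ is attained with $N = K$. On the other hand, let $M = K = \real^2/\integer^2$, let $S$ be the identity, and take a strongly convex norm with $\|v\| \leq |v|$, where equality holds near the coordinate axes but not everywhere. If $E(f) = E^*(S)$, then $Q_f = I$, and $f$ is harmonic and so smooth. By Lemma \ref{one direction}, $\nabla df(v,v) = 0$ for an open set of $v$, hence for all $v$. The same lemma then gives $\|v\| = |v|$ for all $v$, a contradiction.
\end{remark}

\subsection{Statement of the main technical result}

Fix a smooth function $\chi : [0,\infty) \to [0,1]$ equal to $1$ on $[0,\frac{1}{4}]$ and to $0$ on $[\frac{1}{2},\infty)$. For vectors $z$ and $a$ in a Euclidean space, let
\begin{align*}
    \mu(z,a) &= 1 - \chi(|z|)|z - a|^2 - (1 - \chi(|z|))|z|^2\\
    &= 1 - |z|^2 + \chi(|z|)\big( 2\langle z,a \rangle - |a|^2 \big)\textrm{.}
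\end{align*}
There exists $0 < b_0 < \frac{1}{4}$, independent of the dimension, such that $\mu_{zz} \leq -I$ whenever $|a| \leq b_0$. For such $a$ and $|z| < 1$, one has $0 < \mu \leq 1$, and $\mu = 1 - |z - a|^2$ near $z = a$.

Let $(\rho,G)$ be a block. Let $b : D \to [0,b_0]$ be smooth with compact support in the interior of $D$, and let $\mathcal{P}_y \subseteq \real^{m+d}$ be a smooth field of $k$-planes, $k \geq 2$, defined near the support of $b$. Both are assumed $\Phi$-invariant. Denote by $\Pi$ the Euclidean orthogonal projection onto $G_y^{1/2}\mathcal{P}_y$. For $P \neq 0$, write $u = G_y^{-1/2}P$, $u_1 = \Pi u$, and $u_2 = u - u_1$, and define
\[
    a(y,P) = \frac{b(y)}{|u|^2}\Big[ \sqrt{\tfrac{k}{k-1}}\big( u_1 \otimes u_1 - \tfrac{1}{k}|u_1|^2\Pi \big) + u_1 \otimes u_2 \Big]\textrm{.}
\]
Set $a(y,0) = 0$. This takes values in the Euclidean space $\real^{m+d} \otimes \real^{m+d}$, on which $\Phi$ acts orthogonally. The two terms in brackets are orthogonal, with squared lengths $|u_1|^4$ and $|u_1|^2|u_2|^2$. Therefore $|a| = b|u_1|/|u| \leq b_0$, and both $|u|^2a$ and $|u|^2|a|^2$ are quadratic in $u$. It follows that
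\[
    |u|^2\mu(z,a(y,P)) = \langle B_{y,z}u,u \rangle
\]
for a smooth family of symmetric matrices $0 < B_{y,z} \leq I$, defined for $|z| < 1$. They satisfy
\begin{equation}\label{contact}
    B_{y,a(y,P)}u = u \quad \textrm{and} \quad B_{y,0} = I - b^2\Pi\textrm{.}
\end{equation}
As $u$ runs over an orthonormal basis for the image of $\Pi$, the values of $a$ have length $b$ and sum to zero. Hence
\begin{equation}\label{trace identity}
    \trace\big( \Pi(I - B_{y,z}) \big) = k\big( |z|^2 + \chi(|z|)b^2 \big) \geq kb^2\textrm{.}
\end{equation}
Define a metric in the variables $(x,y,z)$ by
\[
    G^\eps_{y,z} = G_y^{1/2}B_{y,z}^{-1}G_y^{1/2} + \eps^2dz^2\textrm{.}
\]
By \eqref{contact} and \eqref{trace identity}, every vector keeps its old length for some $z$, but, where $b > 0$, no single $z$ serves all of $\mathcal{P}_y$.

Choose $\delta > 0$ so small that, on $\{ -\delta \leq \rho \leq 0 \}$, $b$ vanishes and the Riemannian Hessian of $\rho$ is positive definite. Given $\frac{1}{2} < r < 1$, choose a smooth convex function $\varphi$ with $\varphi(0) = 0$, $\varphi' > 0$, $\varphi(r^2) < \delta$, and $\varphi(1) > -\min\rho$. Let
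\[
    \rho_1(y,z) = \rho(y) + \varphi(|z|^2)\textrm{.}
\]
The set $D_1 = \{ \rho_1 \leq 0 \}$ is a compact subset of $D \times \{ |z| < 1 \}$ containing $D \times \{ 0 \}$, and
\begin{equation}\label{new boundary}
    \rho(y) > -\delta \quad \textrm{or} \quad |z| > r \qquad \textrm{for each } (y,z) \in \partial D_1\textrm{.}
\end{equation}

\begin{theorem}\label{technical}
    For all sufficiently small $\eps > 0$, $(\rho_1,G^\eps)$ is a block.
\end{theorem}

\noindent The mechanism is familiar from singular perturbation theory. A geodesic either leaves $D_1$ quickly or stays near the set $\{ z = a(y,P) \}$, where it follows a geodesic of $G$.

\subsection{Main inequalities}

Let $H$ be the Hamiltonian of $G$ and $\bar{H}(y,P,z) = H\mu(z,a)$. The Hamiltonian of $G^\eps$ is $\bar{H} + |w|^2/(2\eps^2)$, where $w$ is the momentum of $z$. In this subsection, constants are independent of $\eps \leq 1$.

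\begin{proof}[Proof of Theorem \ref{technical}]
    \textbf{(B1)} By \eqref{new boundary}, $\mu = 1 - |z|^2$ near $\partial D_1$. There, along a geodesic, $(x,y,P)$ follows the geodesic flow of $G$ at rate $1 - |z|^2$, and $\eps^2z'' = 2Hz$. With $U = G_y^{-1}P$, it follows that
    \begin{align*}
        (\rho(y))'' &= (1 - |z|^2)^2\Hess_G\rho(U,U) - 2\langle z,z' \rangle\,d\rho(U)\textrm{,}\\
        (\varphi(|z|^2))'' &\geq 2\varphi'(0)\big( |z'|^2 + 2\eps^{-2}H|z|^2 \big)\textrm{.}
    \end{align*}
    The term $2\langle z,z' \rangle\,d\rho(U)$ is bounded by $C\eps(|z'|^2 + 2\eps^{-2}H|z|^2)$. For small $\eps$, therefore,
    \[
        \rho_1'' \geq (1 - |z|^2)^2\Hess_G\rho(U,U) + \varphi'(0)\big( |z'|^2 + 2\eps^{-2}H|z|^2 \big)\textrm{.}
    \]
    If $\rho(y) > -\delta$, this is positive definite in $(U,z')$ by the choice of $\delta$. If $|z| > r$, it is positive definite for small $\eps$, since $\Hess_G\rho(U,U) \geq -CH$.

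    \vspace{2pt}

    \noindent \textbf{(B2)} Along a unit-speed geodesic in $\real^m \times D_1$,
    \begin{equation}\label{fast equations}
        2H\mu + \eps^2|z'|^2 = 1 \quad \textrm{and} \quad \eps^2z'' = -H\mu_z\textrm{.}
    \end{equation}
    Since $\mu$ is bounded below on $D_1$, $P$ is bounded. Since $\bar{H}$ is a quadratic form in $P$ with smooth coefficients, $|y'| \leq C|P|$ and $|P'| \leq C|P|^2$. So $P$ vanishes identically or nowhere. As $a$ is homogeneous of degree zero in $P$, the functions $y$, $P$, $H$, and $a$ are uniformly Lipschitz in time.

    Write $\bar{H}''(\zeta,\theta,\xi)$ for the Hessian of $\bar{H}$ in $(y,\eta,z)$. The reduced index form of $G^\eps$ is
    \[
        J_\eps(\zeta,\xi) = \int \eps^2|\xi'|^2 + \max_\theta\big[ 2\langle \theta,\zeta' \rangle - \bar{H}''(\zeta,\theta,\xi) \big] \,dt\textrm{.}
    \]
    One has $\bar{H}_{zz} \leq -HI$, while $\bar{H}_{zy}$ and $\bar{H}_{z\eta}$ are $O(\sqrt{H})$. Thus $\bar{H}'' \leq C(|\zeta|^2 + |\theta|^2) - \frac{1}{2}H|\xi|^2$, and
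    \begin{equation}\label{garding}
        J_\eps(\zeta,\xi) \geq \int \eps^2|\xi'|^2 + C^{-1}|\zeta'|^2 - C|\zeta|^2 + \tfrac{1}{2}H|\xi|^2 \,dt\textrm{.}
    \end{equation}
    It will be shown that, for some $c_1 > 0$ and all small $\eps$,
    \begin{equation}\label{coercive}
        J_\eps(\zeta,\xi) \geq c_1\int |\zeta|^2 + \eps^2|\xi|^2 \,dt\textrm{,}
    \end{equation}
    which implies (B2). By \eqref{garding} and the Poincar\'{e} inequality, there exists $T_0 > 0$ such that \eqref{coercive} holds with $c_1 = 1$ on segments of length at most $T_0$.

    Fix $T > T_0$, and let $c$ be the constant in (B2) for $G$. The next claim is that, for $\eps$ sufficiently small depending on $T$,
    \begin{equation}\label{middle}
        H \geq \tfrac{1}{4} \quad \textrm{and} \quad J_\eps(\zeta,\xi) \geq \tfrac{c}{2}\int |\zeta|^2
    \end{equation}
    on all segments $[0,L]$ with $T_0 \leq L \leq T$. Concavity gives $-\langle \mu_z,z - a \rangle \geq |z - a|^2$. Let $\psi(t) = t(L - t)$, pair the second equation in \eqref{fast equations} with $\psi^2(z - a)$, and integrate by parts. This yields
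    \begin{align*}
        \int \psi^2H|z - a|^2 &\leq -\eps^2\int \psi^2\langle z',z' - a' \rangle - 2\eps^2\int \psi\psi'\langle z',z - a \rangle\\
        &\leq -\frac{\eps^2}{2}\int \psi^2|z'|^2 + C_T\eps^2\textrm{.}
    \end{align*}
    Since $0 \leq 1 - \mu \leq C|z - a|^2$, the first equation in \eqref{fast equations} now gives $\int \psi^2|1 - 2H| \leq C_T\eps^2$. Because $H$ is uniformly Lipschitz, $H \to \frac{1}{2}$ uniformly as $\eps \to 0$. Consequently, $z - a \to 0$ in measure.

    Suppose the second inequality in \eqref{middle} fails for a sequence $\eps_j \to 0$ and fields $(\zeta_j,\xi_j)$. By \eqref{garding}, $\zeta_j \neq 0$, and, once normalized by $\int |\zeta_j|^2 = 1$, the $\zeta_j$ are bounded in $W^{1,2}$. Pass to a subsequence along which the lengths converge, and identify the intervals by linear rescalings. One may assume that $(y_j,P_j) \to (y,P)$ uniformly and that $\zeta_j \to \zeta$ uniformly and weakly in $W^{1,2}$. Near $z = a$, one has $\bar{H} = H - H|z - a|^2$. In particular, $\bar{H}$ and $H$ have the same first derivatives at $z = a$, so $(y,P)$ describes a unit-speed geodesic of $G$ in $\real^m \times D$. Also, at $z = a$,
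    \[
        \bar{H}''(\zeta,\theta,\xi) = H''(\zeta,\theta) - 2H|\xi - da(\zeta,\theta)|^2\textrm{.}
    \]
    The quadratic form $\mathcal{R}(\zeta,\theta) = \max_\xi \bar{H}''(\zeta,\theta,\xi)$ depends continuously on $(y,P,z)$ for $P \neq 0$, and it equals $H''$ at $z = a$. Its values $\mathcal{R}_j$ along the sequence therefore converge boundedly in measure to $H''$. For every continuous $\theta$,
    \[
        \frac{c}{2} > J_{\eps_j}(\zeta_j,\xi_j) \geq \int 2\langle \theta,\zeta_j' \rangle - \mathcal{R}_j(\zeta_j,\theta) \,dt \longrightarrow \int 2\langle \theta,\zeta' \rangle - H''(\zeta,\theta) \,dt\textrm{.}
    \]
    Taking the supremum over $\theta$ gives $J(\zeta) \leq c/2$, although $\int |\zeta|^2 = 1$. This contradiction proves \eqref{middle}.

    By \eqref{garding} and \eqref{middle}, $\frac{1}{8}\int |\xi|^2 \leq (1 + 2C/c)J_\eps(\zeta,\xi)$. Hence there exists $c_1 > 0$, independent of $T$, such that \eqref{coercive} holds on all segments of length at most $T$ once $\eps$ is small enough.

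    Longer segments are handled by the IMS localization formula \cite[Section 3.1]{CFKS}. Choose functions $\chi_i$ on $\real$, supported in intervals of length $T$, with $\sum_i \chi_i^2 = 1$ and $\sum_i (\chi_i')^2 \leq C/T^2$. The integrand of $J_\eps$ is a quadratic form in $V = (\zeta,\xi)$ and $V'$. Its part quadratic in $V'$ is $\langle \bar{H}_{\eta\eta}^{-1}\zeta',\zeta' \rangle + \eps^2|\xi'|^2$, and $\bar{H}_{\eta\eta}^{-1}$ is bounded. Since $\sum_i \chi_i\chi_i' = 0$,
    \begin{align*}
        J_\eps(V) &= \sum_i J_\eps(\chi_iV) - \int \sum_i (\chi_i')^2\big( \langle \bar{H}_{\eta\eta}^{-1}\zeta,\zeta \rangle + \eps^2|\xi|^2 \big) \,dt\\
        &\geq \big( c_1 - C/T^2 \big)\int |\zeta|^2 + \eps^2|\xi|^2 \,dt\textrm{.}
    \end{align*}
    Choosing first $T$ large and then $\eps$ small proves \eqref{coercive}, with $c_1/2$ in place of $c_1$, on all segments.
\end{proof}

\subsection{A block with prescribed norm}

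Assume the hypotheses of Theorem \ref{realization}, normalize $\real^m$ as in subsection 2.1, and write $\tau_0 = 2E_0/\vol(M)$. For a block, let $\tau(y) = \sum_{i=1}^m G_y(e_i,e_i)$, where the $e_i$ are the standard basis for $\real^m \times \{ 0 \}$. The \textbf{level} of the block is the minimum of $\tau$ over the $\Phi$-fixed points of $D$. The block is \textbf{adapted} if the following hold:

\vspace{2pt}

\noindent \textbf{(i)} Every vector $(v,\omega) \in \real^m \times \real^d$ has $G_y$-length at least $\|v\|$, for all $y \in D$;

\vspace{2pt}

\noindent \textbf{(ii)} For each $v$, there is an interior point $y$ of $D$ at which $(v,0)$ has length $\|v\|$;

\vspace{2pt}

\noindent \textbf{(iii)} $\tau > \tau_0$ on $\partial D$.

\begin{lemma}\label{first block}
    There exists an adapted block of level less than $\tau_0$.
\end{lemma}

\begin{proof}
    The dual norm $\|\cdot\|_*$ is also strongly convex. Since $E_0 > E^*(S)$, there exists a $\Phi$-invariant positive definite matrix $A^0$ with $\trace (A^0)^{-1} < \tau_0$ and $A^0(p,p) < \|p\|_*^2$ for all $p \neq 0$. Let $\real^d$ be the space of traceless symmetric $m \times m$ matrices, and set $s_p = p \otimes p - I/m$ for unit vectors $p$. Symmetric matrices $A$ correspond bijectively to affine functions $\ell_A(s) = \trace(A(s + I/m))$ on $\real^d$, and $\ell_A(s_p) = A(p,p)$.

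    The first step is a convex extension from the Veronese manifold $\{ s_p \}$, of the kind studied by Ghomi \cite{Ghomi}. Let $\nu_p$ be the gradient of $\|\cdot\|_*$ at $p$. As a function of the unit vector $p'$, $\|p'\|_*^2 - \langle \nu_p,p' \rangle^2$ is nonnegative and vanishes only at $\pm p$, where it has nondegenerate minima. For small $c > 0$, the positive definite matrices $A^p = \nu_p \otimes \nu_p + c(I - p \otimes p)$ therefore satisfy
    \[
        \ell_{A^p}(s_{p'}) + 2c|s_{p'} - s_p|^2 \leq \|p'\|_*^2\textrm{,}
    \]
    with equality when $p' = \pm p$. Define $\phi_1(s) = \max_{|p| = 1}\big[ \ell_{A^p}(s) + c|s - s_p|^2 \big]$. At $s = s_{p'}$, this maximum is attained at a single point of projective space and is nondegenerate. By the implicit function theorem, $\phi_1$ is smooth near the Veronese manifold, and its tangent affine function at $s_p$ is $\ell_{A^p}$.

    For small $c' > 0$, the function $\phi_2 = \max\{ \phi_1,\ell_{A^0} + c'|s|^2 \}$ equals $\phi_1$ near the Veronese manifold, and $\phi_2 - c'|s|^2$ is convex. Mollify $\phi_2$ with a radial kernel, and interpolate back to $\phi_2$ near the Veronese manifold using a fixed invariant cutoff supported where $\phi_2$ is smooth. If the kernel is narrow enough, the result is a smooth invariant function $\phi \geq \ell_{A^0}$ whose Hessian is at least $c'I$ and which agrees with $\phi_1$ near each $s_p$.

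    The Legendre transform $\phi^*$ is smooth with positive definite Hessian. For $y \in \real^d$, let
    \[
        A_y = y - \phi^*(y)I\textrm{,}
    \]
    so that $\ell_{A_y}$ is the largest affine function with gradient $y$ that lies below $\phi$. It follows that $A_y(p,p) \leq \|p\|_*^2$ for all $y$ and $p$, that $A_y = A^p$ at $y = \nabla\phi(s_p)$, and that $A_y \geq A^0$ at the traceless part $y^0$ of $A^0$. The convex hull of $y^0$ and the points $\nabla\phi(s_p)$ is a compact subset of the open convex set $\{ A_y > 0 \}$. Choose a smooth invariant function $\rho_0$ with positive definite Hessian that is negative on this hull and for which $\{ \rho_0 \leq 0 \}$ is a compact subset of $\{ A_y > 0 \}$.

    For small $\delta > 0$, let $\vartheta(s) = 1 - \exp(1/\delta - 1/s)$ for $s > 0$ and $\vartheta(s) = 1$ for $s \leq 0$. Define a metric over $\{ \rho_0 < \delta \}$ by
    \[
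        2H = \vartheta(\rho_0(y))A_y(p,p) + |\eta|^2\textrm{.}
    \]
    Write $W(y) = A_y(p,p)$. Where $0 < \rho_0 < \delta$, the Euclidean Hessian of $\vartheta(\rho_0)W$ is
    \[
        \vartheta\Hess W + \vartheta'\Big[ W\Hess\rho_0 + 2\,d\rho_0\,dW + \frac{1 - 2\rho_0}{\rho_0^2}W\,d\rho_0^2 \Big]\textrm{.}
    \]
    Here $\vartheta' < 0$, and the bracket is nonnegative for all $p$ when $\delta$ is small. Thus $\Hess(\vartheta W) \leq -\vartheta|p|^2\Hess\phi^*$ throughout $\{ \rho_0 < \delta \}$.

    Let $\rho = \rho_0 - \delta'$, where $\delta'$ is slightly less than $\delta$. Along a geodesic,
    \[
        \rho'' = \Hess\rho(\eta,\eta) - \tfrac{1}{2}\vartheta'|\nabla\rho|^2W - \tfrac{1}{2}\vartheta\langle \nabla\rho,\nabla W \rangle\textrm{.}
    \]
    As $\delta' \to \delta$, one has $\vartheta \to 0$ and $\vartheta' \to -\delta^{-2}$ on $\partial D$. This gives (B1) and, since $\tau = \vartheta^{-1}\trace A_y^{-1}$, also (iii). Next, $J(\zeta) \geq \int |\zeta'|^2 + c''|p|^2|\zeta|^2$ for some $c'' > 0$. When $|p|$ is small, a unit-speed geodesic satisfies $(|y|^2)'' = 2 - O(|p|^2) \geq 1$, so its length in $\real^m \times D$ is uniformly bounded and the Poincar\'{e} inequality applies. This gives (B2).

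    Property (i) is dual to the inequality $\vartheta A_y(p,p) \leq \|p\|_*^2$. Since $A^pp = \|p\|_*\nu_p$, the vector $(\nu_p,0)$ has length $1 = \|\nu_p\|$ at $y = \nabla\phi(s_p)$. Every $v$ is a multiple of some $\nu_p$, so (ii) holds. Finally, $y^0$ is $\Phi$-fixed, and $\tau(y^0) \leq \trace(A^0)^{-1} < \tau_0$.
\end{proof}

\subsection{Prescribing the least energy}

The level may now be raised without changing the norm.

\begin{lemma}\label{exact level}
    There exists an adapted block of level $\tau_0$ with $d \geq 3$.
\end{lemma}

\begin{proof}
    Let $\alpha = \min_{|v| = 1}\|v\|^2 > 0$, and consider an adapted block of level $l < \tau_0$. Choose an invariant smooth function $\beta : D \to [0,b_0]$, with compact support in the interior, that equals $b_0$ on $\{ \tau \leq \tau_0 \}$. Apply Theorem \ref{technical} with $\mathcal{P}_y = \real^m \times \{ 0 \}$ and $b = s\beta$, where $0 \leq s \leq 1$. Choose $\delta$, $r$, and $\varphi$ independently of $s$, in such a way that $\tau > \tau_0$ on $\{ -\delta \leq \rho \leq 0 \}$ and $m\alpha/(1 - r^2) > \tau_0$. Denote the new function $\tau$ by $\tau_1$; it does not depend on $\eps$.

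    The new block is adapted. Property (i) holds because $B_{y,z} \leq I$. For (ii), let $(v,0)$ have length $\|v\|$ at $y$, and set $P = G_y(v,0)$. By \eqref{contact}, it has the same length at $(y,a(y,P))$. This point is interior to $D_1$, since either $a = 0$, or $\rho(y) < -\delta$ and $|a| < r$. Property (iii) follows from \eqref{new boundary}, since $\tau_1 \geq \tau \geq m\alpha$ everywhere and $\tau_1 = \tau/(1 - |z|^2)$ for $|z| > r$.

    The vectors $u^i = G_y^{1/2}e_i$ span the image of $\Pi$, and their Gram matrix is at least $\alpha I$ by (i). So $\sum_i u^i \otimes u^i \geq \alpha\Pi$. Since $B_{y,z}^{-1} - I \geq I - B_{y,z} \geq 0$, \eqref{trace identity} implies that
    \[
        \tau_1(y,z) - \tau(y) = \sum_i \langle (B_{y,z}^{-1} - I)u^i,u^i \rangle \geq \alpha\trace\big( \Pi(I - B_{y,z}) \big) \geq m\alpha b(y)^2\textrm{.}
    \]
    The new level is continuous in $s$. It equals $l$ at $s = 0$ and is at least $\min\{ \tau_0,l + m\alpha b_0^2 \}$ at $s = 1$. Thus either some $s$ gives level $\tau_0$, or $s = 1$ gives a level in $[l + m\alpha b_0^2,\tau_0)$. The increment $m\alpha b_0^2$ does not depend on the block. Starting from Lemma \ref{first block}, the process therefore reaches $\tau_0$ in finitely many steps. At least one step is taken, so $d \geq 3$.
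\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
    Take the block in Lemma \ref{exact level}, and let $y_0$ be a $\Phi$-fixed point with $\tau(y_0) = \tau_0$. By (iii), it is interior. For $R \geq 1$, let $G^R$ be the metric that gives $(v,\omega)$ the $G$-length of $(v,R\omega)$. After a rescaling of $x$, it is a constant multiple of $G$. By Lemma \ref{blocks}, it descends to a metric with strictly convex boundary and no conjugate points on $Y = (\real^m \times D)/\Gamma$. The smooth convex body $D$ is equivariantly diffeomorphic to a ball, so Lemma \ref{extension} provides a manifold $N$, which may be taken to be closed.

    If $v \neq 0$ and $y$ are as in (ii), then (i) shows that $t \mapsto (tv,y)$ minimizes length, so it is a geodesic. Since $\rho$ is constant along it, (B1) keeps all such $y$ outside a fixed neighborhood of $\partial D$. One may therefore assume that these lines and $\real^m \times \{ y_0 \}$ lie in the interior of $\hat{Y}_0$. The lines are then minimal geodesics in $\hat{N}$, so the asymptotic norm of each $\lambda \in \Lambda$ is $\|\lambda\|$. The map $(\hat{S},y_0)$ descends to a map $F : M \to N$. Its class has the prescribed $K$, norm, and $S$, and $E(F) = \frac{1}{2}\vol(M)\tau_0 = E_0$.

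    It remains to show that $F$ minimizes energy when $R$ is large. Given a $C^1$ map $f \in [F]$, compose its equivariant lift with the retraction in Lemma \ref{extension}. This gives an equivariant Lipschitz map $(x,y) : \hat{M} \to \real^m \times D$ whose energy density is at most that of $f$. Both $x - \hat{S}$ and $y$ descend to $M'$. The mean $\bar{y}$ of $y$ over $M'$ lies in $D$ and is $\Phi$-fixed, so $\tau(\bar{y}) \geq \tau_0$.

    Let $\Omega = d(x - \hat{S},Ry)$, an $\real^{m+d}$-valued $1$-form on $M'$. With constants that depend only on the block and $M'$,
    \[
        |df|^2 \geq \tau(y) + 2\sum_{i=1}^m G_y(e_i,\Omega(X_i)) + c|\Omega|^2\textrm{.}
    \]
    Each $\Omega(X_i)$ has mean zero, since $X_i$ is divergence-free. On integration, $G_y$ may therefore be replaced with $G_y - G_{\bar{y}}$ in the middle term. The linear term in the Taylor expansion of $\tau$ at $\bar{y}$ also integrates to zero. Thus
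    \[
        \int_{M'} |df|^2 \geq \vol(M')\tau_0 + \int_{M'} \big( c|\Omega|^2 - C|y - \bar{y}||\Omega| - C|y - \bar{y}|^2 \big)\textrm{.}
    \]
    By the Poincar\'{e} inequality, $\int |y - \bar{y}|^2 \leq C\int |dy|^2 \leq CR^{-2}\int |\Omega|^2$. For large $R$, chosen independently of $f$ and $N$, the last integral in the display is nonnegative. Hence $E(f) \geq E_0$.
\end{proof}

\subsection{Null-homotopic harmonic maps}

For balls, Theorem A of \cite{CEG} may be used in place of Lemma \ref{extension}. The case needed is the following.

\begin{theorem}[Chen--Erchenko--Gogolev]\label{anosov}
    A compact Riemannian ball with strictly convex boundary, no conjugate points, and no trapped geodesics embeds isometrically as a domain in a closed manifold with Anosov geodesic flow.
\end{theorem}

\noindent By a theorem of Klingenberg \cite{Klingenberg}, such a manifold has no conjugate points.

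\begin{proof}[Proof of Theorem \ref{harmonic}]
    Let $(M,g)$ be closed with dimension $n \geq 2$, and let $b_1 = b_0/2$. By Nash's theorem \cite{Nash}, $(M,(1 - b_1^2)g)$ embeds isometrically in the interior of a Euclidean ball $D \subseteq \real^d$. This ball is a block with $m = 0$ and $\Phi$ trivial. Let $\mathbf{h}$ be the trace of the second fundamental form of $M$. For $y \in M$ and small normal vectors $\nu$ at $y$, set $\mathcal{P}_{y + \nu} = T_yM$, and define $b$ by
    \[
        \log\big( 1 - b(y + \nu)^2 \big) = \log(1 - b_1^2) - \tfrac{2}{n}\langle \mathbf{h}(y),\nu \rangle\textrm{.}
    \]
    Cut off $b$ within a tubular neighborhood on which $0 < b < b_0$, leaving it unchanged near $M$, and apply Theorem \ref{technical}.

    By \eqref{contact}, the metric induced by $G^\eps$ on $\{ z = 0 \}$ is $(1 - b^2)^{-1}\Pi + (I - \Pi)$. So $M \times \{ 0 \}$ is isometric to $(M,g)$. Its normal bundle is spanned by the Euclidean normals and the $z$-directions. Under a variation $y + t\nu(y)$, the logarithmic derivative of its volume element at $t = 0$ is
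    \[
        -\tfrac{n}{2}\partial_\nu\log(1 - b^2) - \langle \mathbf{h},\nu \rangle = 0\textrm{.}
    \]
    Under a variation in a $z$-direction, it is a multiple of
    \[
        \partial_z\trace(\Pi B_{y,z}^{-1})\big|_{z=0} = -(1 - b^2)^{-2}\,\partial_z\trace(\Pi B_{y,z})\big|_{z=0}\textrm{,}
    \]
    which vanishes by \eqref{trace identity}. Thus $M \times \{ 0 \}$ is minimal in the ball $D_1$.

    By Lemma \ref{blocks}, $D_1$ has strictly convex boundary and no conjugate points. A tangential field $\psi\gamma'$ along a unit-speed geodesic has index $\int (\psi')^2$, so (B2) bounds the lengths of geodesics in $D_1$. Theorem \ref{anosov} now applies. The resulting embedding of $M$ is null-homotopic because it factors through $D_1$.
\end{proof}

\end{document}
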